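# Potential vorticity staircases as statistical equilibria: jets and vortices at small Rossby radius for any bounded distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the entropy maximization problem of the Quasi-Geostrophic 1-1/2 layer model in the limit of small Rossby deformation radius, with the energy and all the Casimirs prescribed. The potential vorticity distribution is only assumed to be bounded. We prove that the equilibria converge to staircases with finitely many homogenized phases. The levels and areas of the phases are the unique solution of a one-dimensional concave problem. The jets between them minimize a weighted length, balanced by the topography. We also obtain the two-term expansion of the entropy, the jet velocity and the weak shear in each phase. The two-phase structure used to model Jupiter's vortices is not universal: it holds at all energies only if the distribution has exactly two levels. For a continuous distribution, the number of phases diverges as the energy approaches its maximum. Every finite staircase with zero mean occurs for some distribution and energy.

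## 1 Introduction

Large scale flows in Jupiter's troposphere and in the oceans often consist of narrow jets separating regions of nearly uniform potential vorticity (PV). The Great Red Spot, a closed jet around a quiet core, is the best known example. The theory of Miller (1990) and Robert and Sommeria (1991) interprets such flows as maxima of a mixing entropy, for a given energy and a given global PV distribution.

Bouchet and Sommeria (2002) analyzed these maxima for two PV levels, by a formal expansion in the Rossby deformation radius $R$. They found two phases separated by a jet of width $R$. Weichman (2006) developed a related surface tension picture. Bouchet and Dumont (2003), hereafter BD, simplified the derivation, applied it to the main Jovian vortices, and discussed general distributions. They allowed for three or more phases but considered this unlikely, and concluded that the qualitative structure does not depend on the distribution.

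Later studies of this limit start from a chosen double-well potential, or equivalently from a tanh-like relation between PV and stream function (Venaille and Bouchet 2011, Bouchet and Venaille 2012, 2016). Their solutions are equilibria (Bouchet 2008), and the theorem of Modica (1987) applies to them. However, the PV distribution is then an output of the computation. The original problem, in which the distribution is given, has recently been treated numerically for the Euler equation (Ryono and Ishioka 2026). To our knowledge, its small $R$ limit had not been solved for a general distribution, even formally. The difficulty is that the potential depends on infinitely many unknown Lagrange parameters, so that even its number of wells is unknown.

We solve this problem for every bounded distribution and every energy strictly between the two extreme values. No assumption is made on the equivalence of ensembles or on the shape of the potential.

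In section 2 we determine the phases. They turn out to solve Shannon's rate-distortion problem for the PV distribution. In section 3 we prove the main result, Theorem 2, which describes the equilibria as $R\to0$. In section 4 we count the phases, and show that the independence from the distribution proposed by BD fails. In section 5 we describe the resulting bands and vortices.

## 2 Statistical mechanics for an arbitrary PV distribution

### 2.1 The model and its invariants

The domain $D$ is doubly periodic, with periods $L_x,L_y$ and area $1$. With the conventions of BD,

$$\partial_tq+\mathbf v\cdot\nabla q=0,\qquad q=-\Delta\psi+\frac{\psi}{R^2}-Rh,\qquad \mathbf v=-\mathbf e_z\wedge\nabla\psi .$$

The topography $h\in C^1(D)$ has zero mean. It represents a deep flow with stream function $R^3h$. We set $\psi=R^2\phi$ and write the energy as $R^2\mathcal E$, so that

$$-R^2\Delta\phi+\phi=q+Rh,\qquad \mathcal E=\tfrac12\|\phi\|_R^2,\qquad \|\phi\|_R^2=\int_D\left(R^2|\nabla\phi|^2+\phi^2\right).\tag{1}$$

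The Casimirs fix the PV distribution, a probability measure $\gamma$. We assume that $\gamma$ is supported in some interval $[-M,M]$, with mean zero and variance $V>0$. The number of PV levels, $n_\gamma\le\infty$, is the number of points in its support.

### 2.2 Macroscopic states and equilibria

A *state* is a function $\rho(\mathbf r,\sigma)\ge0$ such that, almost everywhere,

$$\int\rho\,d\gamma(\sigma)=1,\qquad \int_D\rho\,d\mathbf r=1.\tag{2}$$

Thus $\rho\,d\gamma$ is the local probability of the level $\sigma$, and the second condition is the conservation of all the Casimirs. The mean PV $q=\int\sigma\rho\,d\gamma$ defines $\phi$ and $\mathcal E[\rho]$ through (1). An *equilibrium* is a solution of

$$S_R(\varepsilon)=\max\{S[\rho]\ :\ \mathcal E[\rho]=\varepsilon\},\qquad S[\rho]=-\iint\rho\ln\rho\,d\gamma\,d\mathbf r\le0.\tag{3}$$

Since $\mathcal E\le\frac12\int(q+Rh)^2\le V/2+O(R)$, the relevant energies are $0<\varepsilon<V/2$.

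### 2.3 The coexisting phases

For $C>0$ and a probability measure $\mu$ on $[-M,M]$, define

$$Z_\mu(\sigma)=\int e^{C(\sigma u-u^2/2)}d\mu(u),\qquad G_C(\mu)=\int\ln Z_\mu\,d\gamma,\qquad P(C)=\max_\mu G_C(\mu).\tag{4}$$

The maximum exists by weak compactness. For a maximizer, we write $Z=Z_\mu$ and set

$$W(u)=\frac{u^2}2-\frac1C\ln\int\frac{e^{C\sigma u}}{Z(\sigma)}d\gamma,\qquad p_u(\sigma)=\frac{e^{C(\sigma u-u^2/2+W(u))}}{Z(\sigma)}.\tag{5}$$

Then $p_u\,d\gamma$ is a probability measure. Its mean is $g(u)=u-W'(u)$ and its variance is $g'(u)/C$. We also define

$$s(t)=\frac2{t^2}\ln\int e^{t\sigma}d\gamma,\qquad s(0)=V,\qquad C_0=\frac1{\max s}.$$

The function $s$ is analytic and tends to zero at infinity.

**Proposition 1.** *For each $C>0$, the maximizer in (4) is unique and independent of $M$. It has the form $\mu_C=\sum_{i=1}^NA_i\delta_{u_i}$, with $A_i>0$, $u_1<\dots<u_N$, $N$ finite and $N\le n_\gamma$. Moreover:*

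*(a) $W\ge0$. Its zeros are finite in number and include the $u_i$. The functions $p_z$ with $W(z)=0$ are linearly independent in $L^1(\gamma)$, and*

$$\sum_iA_ip_{u_i}=1,\qquad g(u_i)=u_i,\qquad\sum_iA_iu_i=0.\tag{6}$$

*(b) $\mu_C=\delta_0$ if and only if $C\le C_0$. The function $\varepsilon(C)=\frac12\sum_iA_iu_i^2$ is an increasing homeomorphism from $[C_0,\infty)$ onto $[0,V/2)$.*

Problem (4) is the dual form of the rate-distortion problem with squared error. It is also the maximum likelihood problem for Gaussian mixtures. The discreteness and uniqueness arguments below come from those subjects (Fix 1978, Lindsay 1983, Lindsay and Roeder 1993, Rose 1994).

*Proof.* For any $\mu$, let $F(u)=\int e^{C(\sigma u-u^2/2)}Z_\mu^{-1}d\gamma$. The functional $G_C$ is concave, and its derivative at $\mu$ towards $\nu$ is $\int F\,d\nu-1$. Also $F'>0$ for $u\le-M$ and $F'<0$ for $u\ge M$. Hence

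$$\mu\text{ is a maximizer}\iff F\le1\text{ on }\mathbb R.\tag{7}$$

For a maximizer $F=e^{-CW}$, so $W\ge0$. Since $\int F\,d\mu=1$, the measure $\mu$ is carried by the zeros of $W$. These lie in $(-M,M)$ and $W$ is analytic, so their number $n$ is finite. The first relation in (6) is the definition of $Z$. The second is $W'(u_i)=0$, and the third follows from the first two.

If $n_\gamma$ is finite, $e^{Cu^2/2}F'(u)$ is a sum of $n_\gamma$ exponentials with affine coefficients. By Rolle's theorem it has at most $2n_\gamma-1$ real zeros. The $n$ maxima of $F$ give at least $2n-1$ zeros, so $n\le n_\gamma$.

A nontrivial combination of the $n$ functions $e^{Cz\sigma}$ has at most $n-1$ zeros, so it cannot vanish on the support of $\gamma$. This proves the linear independence. By strict concavity of the logarithm, all maximizers have the same $Z$ on that support, and hence the same $W$. Linear independence and (6) then give uniqueness.

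For $\mu=\delta_0$ we have $\ln F(u)=\frac12Cu^2\,[Cs(Cu)-1]$. With (7), this proves the first claim of (b). By (6), $N\ge2$ when $C>C_0$.

Uniqueness and compactness imply that $\mu_C$ is weakly continuous in $C$. Each function $t\mapsto G_t(\mu)$ is convex, so $P$ is convex. The function $t\mapsto G_t(\mu_C)$ touches $P$ from below at $t=C$, with slope

$$\sum_iA_i\int(\sigma u_i-u_i^2/2)\,p_{u_i}d\gamma=\varepsilon(C).$$

Thus $\varepsilon$ is a continuous subgradient of $P$, and $P'=\varepsilon$.

Clearly $P(C)\le CV/2$. Taking $\mu$ uniform on an $\eta$-net of $[-M,M]$ with $k$ points gives $P(C)\ge C(V-\eta^2)/2-\ln k$. Therefore $\varepsilon(C)\to V/2$ as $C\to\infty$.

Finally, suppose that $\varepsilon(C)=\varepsilon(C')$ with $C_0<C<C'$. Then $P$ is affine on $[C,C']$. The convex function $G_t(\mu_C)$ lies between its tangent at $C$ and $P$, so it is affine there too. Its second derivative is the $\gamma$-average of a variance of $\sigma u_i-u_i^2/2$, taken over $i$ with positive weights. It can vanish only if $\sigma=(u_1+u_2)/2$ for $\gamma$-almost every $\sigma$, which contradicts $V>0$. ∎

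From now on, $C$ is the unique solution of $\varepsilon(C)=\varepsilon$. The quantities $N,u_i,A_i,W$ then depend only on $\gamma$ and $\varepsilon$.

## 3 The equilibria for small Rossby deformation radius

### 3.1 The main result: a staircase bounded by strong jets

A *staircase* is a function $\phi_0$ of bounded variation on $D$ which takes each value $u_i$ on an area $A_i$. Equivalently, it is a nested family of sets of finite perimeter

$$\Omega_i=\{\phi_0>u_i\},\qquad |\Omega_i|=m_i=A_{i+1}+\dots+A_N,\qquad 1\le i<N.$$

We denote the perimeter by $L$, and call the reduced boundary of $\Omega_i$ the $i$-th jet. We use the standard compactness, semicontinuity and coarea properties of the perimeter and of the total variation (see Maggi 2012). Define

$$b_i=u_{i+1}-u_i,\qquad\tau_i=\int_{u_i}^{u_{i+1}}\sqrt{2W},\qquad \mathcal J[\phi_0]=\sum_{i=1}^{N-1}\Big(\tau_iL(\Omega_i)-b_i\int_{\Omega_i}h\Big).\tag{8}$$

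Let $J_*$ be the infimum of $\mathcal J$ over staircases.

**Theorem 2.** *Let $\gamma$ and $h$ be as in section 2.1, and let $0<\varepsilon<V/2$. Equilibria exist for all small $R$, and*

$$S_R(\varepsilon)=P(C)-C\varepsilon-CRJ_*+o(R).\tag{9}$$

*Every sequence of equilibria $\rho_R$ with $R\to0$ has a subsequence along which the following holds, for some staircase $\phi_0$ with $\mathcal J[\phi_0]=J_*$.*

*(a) Phases. Both $q_R$ and $\phi_R$ converge to $\phi_0$ in $L^p(D)$ for all $p<\infty$, and $\rho_R\to p_{\phi_0}$ in $L^1(d\mathbf r\,d\gamma)$.*

*(b) Strong jets. We have $\int_D\big(|\mathbf v_R|/R-\sqrt{2W(\phi_R)}\big)^2=o(R)$. The measures $R^{-3}|\mathbf v_R|^2d\mathbf r$ converge weakly to $\sum_i\tau_i\,d\ell_i$, where $d\ell_i$ is arc length on the $i$-th jet.*

*(c) Gibbs state equation. For small $R$ the flow is stationary, with $q_R=g_R(\phi_R)$. The functions $g_R$ converge locally uniformly to $g$, with all their derivatives.*

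*(d) Weak shear. Let $V_i>0$ be the variance of $p_{u_i}d\gamma$. If $W''(u_i)=1-CV_i$ is not zero, then*

$$\frac{\mathbf v_R}{R^3}\to\frac{-\mathbf e_z\wedge\nabla h}{1-CV_i}\qquad\text{in measure on }\{\phi_0=u_i\}.\tag{10}$$

For two levels $B\pm1$, one finds $u_{1,2}=B\mp u$, with $u=\tanh Cu$ and $2\varepsilon=u^2-B^2$. Also $V_i=1-u^2$. We then recover the levels, the areas, the jet functional and the shear obtained by BD.

The treatment of the interfaces follows Modica (1987) and Sternberg (1988). The additional work is to reduce (3) to a single potential independent of $R$, and to satisfy infinitely many constraints exactly at an entropy cost $o(R)$.

### 3.2 An exact expression for the entropy

For a state $\rho$ of finite entropy and a bounded function $\chi\in H^1(D)$, put

$$\mathcal K[\rho,\chi]=\iint\rho\ln\frac\rho{p_{\chi}}\,d\gamma\,d\mathbf r\ge0,\qquad \mathcal F_R[\chi]=\int_D\Big(\frac R2|\nabla\chi|^2+\frac{W(\chi)}R-h\chi\Big).$$

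We insert (5) in $\mathcal K$. The Casimir constraints give $\iint\rho\ln Z=P(C)$, so that

$$P(C)-S[\rho]=\mathcal K[\rho,\chi]+C\int_D\big(q\chi-\chi^2/2+W(\chi)\big).$$

Equation (1) gives

$$\tfrac12\|\chi-\phi\|_R^2=\tfrac12\|\chi\|_R^2-\int_D(q+Rh)\chi+\mathcal E[\rho].\tag{11}$$

Let $S_0=P(C)-C\varepsilon$. For every state of energy $\varepsilon$, these two relations yield

$$S_0-S[\rho]=\mathcal K[\rho,\chi]+CR\,\mathcal F_R[\chi]-\frac C2\|\chi-\phi\|_R^2.\tag{12}$$

This is a form, with exact remainders, of the duality between entropy and free energy used by BD and Bouchet (2008).

### 3.3 Trial states with exact energy and Casimirs

Let $\phi_0$ be a staircase whose jets are smooth and mutually disjoint. Parallel bands provide an example. Fix $\eta>0$. The solution of $\theta_i'=\sqrt{2W(\theta_i)+\eta}$ with $\theta_i(0)=u_i$ reaches $u_{i+1}$ at a finite $T_i$, and

$$\int_0^{T_i}\big(\theta_i'^2/2+W(\theta_i)\big)\le\int_0^{T_i}\theta_i'^2=\int_{u_i}^{u_{i+1}}\sqrt{2W+\eta}.$$

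At the points of $\Omega_i$ whose distance $\zeta$ to the $i$-th jet is less than $RT_i$, put $\chi=\theta_i(\zeta/R)$. Elsewhere put $\chi=\phi_0$. For small $R$ these strips are disjoint and $\chi$ is Lipschitz. It differs from $\phi_0$ on an area $O(R)$. Normal coordinates in the strips have Jacobian $1+O(R)$, so

$$R^2\int_D|\nabla\chi|^2=O(R),\qquad \limsup_{R\to0}\mathcal F_R[\chi]\le\mathcal J[\phi_0]+2M\sqrt\eta.\tag{13}$$

We first restore the Casimirs. By (6), $\bar p(\sigma)=\int_Dp_\chi(\sigma)\,d\mathbf r=1+O(R)$, uniformly in $\sigma\in[-M,M]$. For every $t$, the function

$$\rho_t=1+t\,(p_\chi-\bar p)$$

satisfies both conditions (2) exactly. Its mean PV is $tq_1$, where $q_1=g(\chi)-\int_Dg(\chi)$. By (6), $q_1$ is bounded and $\|q_1-\phi_0\|_{L^1}=O(R)$.

We now adjust the energy. Using (11) with the test function $t\chi$ for the lower bound, we have

$$t\int_D(tq_1+Rh)\chi-\frac{t^2}2\|\chi\|_R^2\ \le\ \mathcal E[\rho_t]\ \le\ \frac12\int_D(tq_1+Rh)^2 .$$

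Since $\int\phi_0^2=2\varepsilon$, both bounds equal $t^2\varepsilon+O(R)$, uniformly for $0\le t\le2$. By continuity, $\mathcal E[\rho_t]=\varepsilon$ for some $t=1+O(R)$.

For this $t$, we have $\rho_t=p_\chi+O(R)$ uniformly. As $p_u(\sigma)$ has a positive lower bound on $[-M,M]^2$, the function $\rho_t$ is positive, hence a state. Moreover

$$\mathcal K[\rho_t,\chi]\le\iint\frac{(\rho_t-p_\chi)^2}{p_\chi}=O(R^2).$$

In particular, states of energy $\varepsilon$ and finite entropy exist for small $R$. The maximum in (3) is then attained. Indeed, the upper level sets of $S$ are weakly compact in $L^1$, the conditions (2) are weakly closed, and $\mathcal E$ is weakly continuous on states because $(1-R^2\Delta)^{-1}$ is compact.

We apply (12) to $\rho_t$ and $\chi$, drop the last term, use (13), and let $\eta\to0$. Appendix A shows that staircases with smooth disjoint jets suffice to compute $J_*$. Hence

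$$\limsup_{R\to0}\frac{S_0-S_R(\varepsilon)}{CR}\le J_*.\tag{14}$$

### 3.4 The zeroth order flow and the strong jets

Let $\rho_R$ be equilibria. The maximum principle gives $|\phi_R|\le M+R\|h\|_\infty$. Let $\Phi$ be a primitive of $\sqrt{2W}$. It is strictly increasing by Proposition 1. With $\chi=\phi_R$, identity (12) becomes

$$\frac{S_0-S_R}{CR}=\frac{\mathcal K[\rho_R,\phi_R]}{CR}+\frac1{2R}\int_D\Big(R|\nabla\phi_R|-\sqrt{2W(\phi_R)}\Big)^2+\int_D|\nabla\Phi(\phi_R)|-\int_Dh\phi_R.\tag{15}$$

The last term is bounded, so (14) implies

$$\mathcal K[\rho_R,\phi_R]=O(R),\qquad\int_D\big(R^2|\nabla\phi_R|^2+W(\phi_R)\big)=O(R).\tag{16}$$

It also shows that $\Phi(\phi_R)$ is bounded in $BV$. Along a subsequence, $\phi_R$ therefore converges almost everywhere to a function $\phi_0$, and $W(\phi_0)=0$.

Pinsker's inequality gives $\|\rho_R-p_{\phi_R}\|_{L^1}^2\le2\mathcal K\to0$. Hence $\rho_R\to p_{\phi_0}$ and $q_R\to g(\phi_0)=\phi_0$ in $L^1$. The fields $q_R$ and $\phi_R$ are uniformly bounded, which gives the convergences in (a). Passing to the limit in the Casimir constraints,

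$$\sum_{z:\,W(z)=0}|\{\phi_0=z\}|\;p_z=1=\sum_iA_ip_{u_i}.$$

By linear independence, $\phi_0$ takes the value $u_i$ on an area exactly $A_i$. Lower semicontinuity and the coarea formula give

$$\liminf_{R\to0}\int_D|\nabla\Phi(\phi_R)|\ge\sum_i\tau_iL(\Omega_i).\tag{17}$$

Thus $\phi_0$ is a staircase, and the lower limit of (15) is at least $\mathcal J[\phi_0]\ge J_*$. Comparison with (14) shows that $\mathcal J[\phi_0]=J_*$. As the initial sequence was arbitrary, (9) follows.

The same comparison shows that the second term of (15) tends to zero. Since $|\mathbf v_R|=R^2|\nabla\phi_R|$, this is the first claim of (b). It also shows that the integrals in (17) converge to the right hand side. Convergence of the total variations implies that $|\nabla\Phi(\phi_R)|\,d\mathbf r$ converges weakly to $\sum_i\tau_i\,d\ell_i$. Finally,

$$R^{-3}|\mathbf v_R|^2-|\nabla\Phi(\phi_R)|=|\nabla\phi_R|\Big(R|\nabla\phi_R|-\sqrt{2W(\phi_R)}\Big).$$

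By (16) and the Cauchy-Schwarz inequality, the $L^1$ norm of this difference is $O(R^{-1/2})\,o(R^{1/2})$. This proves (b).

### 3.5 The Gibbs state equation

We first show that $\rho_R$ solves a concave problem. Let $\rho'$ be a state with $\int\phi_R(q'-q_R)\ge0$. Convexity of the energy gives $\mathcal E[\rho']\ge\varepsilon$. The fully mixed state $\rho=1$ has energy $O(R^2)$ and zero entropy. So $1+t(\rho'-1)$ has energy $\varepsilon$ for some $t\in(0,1]$, and concavity of $S$ gives

$$S[\rho_R]\ge tS[\rho']\ge S[\rho'].$$

Thus $\rho_R$ maximizes $S$ among the states satisfying one linear inequality.

This inequality can be satisfied strictly. For a small fixed $\vartheta>0$, the function $\hat\rho=p_{\phi_0}+\vartheta(p_{\phi_0}-1)$ is a bounded state, and $\int\phi_R(\hat q-q_R)\to2\vartheta\varepsilon>0$. By the Kuhn-Tucker theorem, there is $C_R\ge0$ such that $\rho_R$ maximizes $S[\rho]+C_R\int\phi_Rq$ among all states. Comparison with $\hat\rho$ gives

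$$C_R\int_D\phi_R(\hat q-q_R)\le-S[\hat\rho],$$

so $C_R$ is bounded.

We now use a classical result (Csiszár 1975; see Nutz 2021). For a bounded measurable function $c(\mathbf r,\sigma)$, the maximizer of $S[\rho]+\iint c\rho$ under (2) is unique, and equals $e^{c-\alpha(\sigma)-\lambda(\mathbf r)}$ for some real measurable functions $\alpha,\lambda$. Here $c=C_R\sigma\phi_R$, and (2) gives

$$\rho_R=\frac{e^{C_R\sigma\phi_R-\alpha_R(\sigma)}}{\int e^{C_R\sigma'\phi_R-\alpha_R(\sigma')}d\gamma(\sigma')},\qquad e^{\alpha_R(\sigma)}=\int_De^{C_R\sigma\phi_R-\lambda_R}d\mathbf r.$$

Therefore $q_R=g_R(\phi_R)$, where $g_R(u)$ is the mean of $\sigma$ for the weight $e^{C_R\sigma u-\alpha_R}d\gamma$. In particular the flow is stationary.

The second formula defines $\alpha_R$ on $[-M,M]$, with Lipschitz constant at most $C_R\|\phi_R\|_\infty$. Normalize it by $\alpha_R(0)=0$. By Ascoli's theorem, the pairs $(C_R,\alpha_R)$ are relatively compact. Let $(C',\alpha)$ be a limit point. By (a), for each $i$,

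$$e^{C'\sigma u_i-\alpha(\sigma)}\ \propto\ e^{C\sigma u_i}/Z(\sigma)\qquad\text{on the support of }\gamma.$$

Dividing the relations for $i=1$ and $i=2$ gives $C'=C$. It follows that $e^{\alpha}\propto Z$ on the support. Every limit point thus produces the same function $g$. The convergence of the derivatives follows by differentiating under the integral. This proves (c).

### 3.6 The flow between the jets: the weak shear

Assume $W''(u_i)=2c>0$. Let $\partial$ be either partial derivative, and put $w=R^{-1}\partial\phi_R$. By (1), (c) and elliptic regularity,

$$-R^2\Delta w+c_Rw=\partial h,\qquad c_R=1-g_R'(\phi_R).\tag{18}$$

The gradient of the Green function of $1-R^2\Delta$ has $L^1$ norm $O(1/R)$. Hence $|\nabla\phi_R|\le k/R$ for some constant $k$.

Fix a small $\eta>0$ such that $W''\ge3c/2$ on $[u_i-3\eta,u_i+3\eta]$. Let $B_R=\{|\phi_R-u_i|=2\eta\}$. On a disc of radius $\eta R/k$ centered in $B_R$, we have $\eta\le|\phi_R-u_i|\le3\eta$, so $W(\phi_R)$ has a positive lower bound independent of $R$. By (16), a maximal disjoint family of such discs has $O(1/R)$ members. The doubled discs cover $B_R$. The $R^{2/3}$-neighborhood of $B_R$ therefore has area $O(R^{1/3})$.

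Consider a point $\mathbf r_0$ outside this neighborhood, with $|\phi_R(\mathbf r_0)-u_i|<2\eta$. By (a), such points fill the $i$-th phase up to an area $o(1)$. By connectedness, $|\phi_R-u_i|<2\eta$ on the whole disc of radius $R^{2/3}$ around $\mathbf r_0$. On this disc, for small $R$, we have $c_R\ge c$ and $|c_R-2c|\le O(\eta)+o(1)$.

Put $z=w-\partial h(\mathbf r_0)/(2c)$. By (18), on the disc,

$$|(-R^2\Delta+c_R)z|\le\omega=O(\eta)+o(1),\qquad|z|\le2k/R^2.$$

With coordinates centered at $\mathbf r_0$, the maximum principle gives

$$|z|\le\frac\omega c+\frac{2k}{R^2}\,\frac{\cosh(\sqrt c\,x/R)+\cosh(\sqrt c\,y/R)}{\cosh(\sqrt{c/2}\,R^{-1/3})},$$

because the right hand side is a supersolution which dominates $|z|$ on the boundary. At the center, $|z|\le O(\eta)+o(1)$, uniformly in $\mathbf r_0$. As $\eta$ is arbitrary, (10) follows. This completes the proof of Theorem 2. ∎

Since $0<1-CV_i<1$, the flow in such a phase is the deep flow multiplied by a factor larger than one. This confirms the amplification predicted by BD, and relates it to the fine-grained PV variance of the phase.

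## 4 How the number of phases depends on the PV distribution

**Theorem 3.** *Let $N(\gamma,\varepsilon)$ be the number of phases, for $0<\varepsilon<V/2$.*

*(a) We have $2\le N\le n_\gamma$, and $N\to n_\gamma$ as $\varepsilon\to V/2$. In particular, $N=2$ at all energies if and only if $\gamma$ has two levels. If $\gamma$ has a density bounded by $\Gamma$, then*

$$N\ge\big[12\,\Gamma^2(V-2\varepsilon)\big]^{-1/2}.\tag{19}$$

*(b) For each $n$, the condition $N\ge n$ is open in $(\gamma,\varepsilon)$, for the weak topology of distributions on $[-M,M]$.*

*(c) Every probability measure with zero mean and finitely many atoms, at least two, equals $\sum_iA_i\delta_{u_i}$ for some $(\gamma,\varepsilon)$.*

*(d) Suppose that $s$ attains its maximum at a single point $t_*\neq0$, with $s''(t_*)<0$. Then $N=2$ for small $\varepsilon$. As $\varepsilon\to0$, one level tends to $0$. The other tends to $u_*=t_*/C_0$, and its area is asymptotic to $2\varepsilon/u_*^2$.*

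*(e) If $\gamma=(1-a)\delta_0+\frac a2(\delta_{-1}+\delta_1)$ with $0<a\le1/3$, then $N=3$ at every energy.*

*Proof of (a).* The two bounds are in Proposition 1. By (6), the weights $A_ip_{u_i}d\gamma$ form a coupling of $\mu_C$ and $\gamma$, with

$$\sum_iA_i\int(\sigma-u_i)^2p_{u_i}d\gamma=V-2\varepsilon.\tag{20}$$

Hence $\mu_C\to\gamma$ weakly as $\varepsilon\to V/2$. The number of points in the support is weakly lower semicontinuous, so $N\to n_\gamma$.

If the density is at most $\Gamma$, the levels farther than $t$ from every $u_i$ have mass at least $1-2N\Gamma t$. Thus (20) gives

$$V-2\varepsilon\ge\int\min_i(\sigma-u_i)^2d\gamma\ge\int_0^{1/(2N\Gamma)}2t(1-2N\Gamma t)\,dt=\frac1{12N^2\Gamma^2}.$$

*Proof of (b).* The functional (4) is jointly continuous in $(\gamma,C,\mu)$, so its unique maximizer is continuous in $(\gamma,C)$. By the strict monotonicity in Proposition 1(b), $C$ is continuous in $(\gamma,\varepsilon)$. Hence $\mu_C$ is continuous in $(\gamma,\varepsilon)$, and $N$ is lower semicontinuous.

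*Proof of (c).* Let $\mu^*$ have $n$ atoms. We parameterize the nearby measures with $n$ atoms and zero mean by the positions and weights of their first $n-1$ atoms. Take a small closed ball centered at $\mu^*$ in these coordinates. For $\gamma$ in the ball, let $T_\eta(\gamma)$ be the maximizer associated with $\varepsilon=V(\gamma)/2-\eta$.

By (20) and $N\le n$, the measure $T_\eta(\gamma)$ has exactly $n$ atoms for small $\eta$, and $T_\eta$ tends uniformly to the identity. It is continuous by the proof of (b). For small $\eta$, the map $\gamma\mapsto\gamma-T_\eta(\gamma)+\mu^*$, computed in coordinates, sends the ball into itself. By Brouwer's theorem it has a fixed point, at which $T_\eta(\gamma)=\mu^*$.

*Proof of (d).* As $\varepsilon\to0$, we have $C\to C_0$, $\mu_C\to\delta_0$, and $Z\to1$ uniformly on $[-M,M]$. So $W$ converges in $C^2([-M,M])$ to

$$W_0(u)=\tfrac12u^2\,[1-C_0s(C_0u)].$$

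The only zeros of $W_0$ are $0$ and $u_*$, and $W_0''>0$ at both. For small $\varepsilon$, the function $W$ is strictly convex near each of these points and positive elsewhere. It has at most two zeros, so $N=2$, with one level near each point. If the level $u$ near $u_*$ has area $A$, the zero mean condition gives $2\varepsilon=Au^2/(1-A)$.

*Proof of (e).* By uniqueness, $\mu_C$ is even. Suppose that $N=2$, so that $\mu_C=\frac12(\delta_{-u}+\delta_u)$, and put $t=Cu>0$. Then $Z=e^{-Cu^2/2}\cosh(t\sigma)$, and $g(u)=u$ reads $u=a\tanh t$. Therefore

$$\ln F(0)=f(a,t):=\frac a2\,t\tanh t+\ln\Big(1-a+\frac a{\cosh t}\Big).$$

We show that $f>0$, which contradicts (7). Since $f$ is concave in $a$ and $f(0,t)=0$, it is enough to take $a=1/3$. Put $c=\cosh t$. Comparison of Taylor series gives $t>3\sinh t/(2+c)$. Hence

$$6c^2\,\partial_tf(\tfrac13,t)=t-\frac{c(5-2c)\sinh t}{2c+1}>\frac{(c-1)^2(2c+3)\sinh t}{(2+c)(2c+1)}>0.$$

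As $f(\frac13,0)=0$, the claim follows. Since $2\le N\le3$, we get $N=3$. ∎

For a uniform distribution, (19) reads $N\ge(1-2\varepsilon/V)^{-1/2}$. There are at least three phases above 75% of the maximal energy, and at least ten at 99%. Case (e) describes equal and opposite patches on a neutral background, covering at most a third of the domain. By (b), at each fixed energy these lower bounds survive small changes of the distribution.

Three wells of equal depth would be exceptional if the Lagrange parameters were fixed in advance. In (3), however, each PV level has a prescribed area, and its parameter adjusts to permit coexistence. The same mechanism is known for polydisperse mixtures (Sollich 2002).

Statement (d) gives a regime in which the two-phase model is exact in the limit, beyond two levels. A region of small area then carries a finite PV contrast $u_*$, whose sign is that of $t_*$. Since $s'(0)=\frac13\int\sigma^3d\gamma$, any skewness moves the maximum of $s$ away from zero. This agrees with the role of skewness found by Turkington and collaborators (2001).

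## 5 The shape of the jets: nested bands and multiple rings

Consider an open set in which a minimizing staircase takes only the values $u_i$ and $u_{i+1}$. There, $\Omega_i$ minimizes its own term of (8) under compactly supported changes that preserve area. The regularity theory for such minimizers (Maggi 2012) shows that the jet is a $C^2$ curve, whose curvature $\kappa$ satisfies

$$\tau_i\kappa=b_ih-\lambda$$

for a constant $\lambda$. This is the shape equation of BD, with coefficients now computed from $\gamma$ and $\varepsilon$. Different jets may also touch, because the sets must be nested. The following statements allow for this.

**Proposition 4.** *In (a) and (b), let $h=h(y)$ be even and strictly decreasing on $[0,L_y/2]$.*

*(a) Every minimizing staircase is centered on the maximum of the topography: $\Omega_i=\{|y|<w_i(x)\}$ for some functions $w_i$, up to null sets.*

*(b) Put $y_i=m_i/(2L_x)$ and*

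$$I_i^+=\int_0^{y_i}\big(h-h(y_i)\big)dy,\qquad I_i^-=\int_{y_i}^{L_y/2}\big(h(y_i)-h\big)dy.$$

*If $\tau_i<b_i\min(I_i^+,I_i^-)$ for all $i$, the unique minimizer is $\Omega_i=\{|y|<y_i\}$. It has $2(N-1)$ zonal jets.*

*(c) Suppose that $m_1<\min(L_x,L_y)^2/\pi$. For $h=0$, the minimizers are exactly the families of $N-1$ nested discs of areas $m_i$. As $\|h\|_\infty\to0$, all minimizers approach this set in $L^1$.*

*Proof.* (a) Replace each meridional section of each $\Omega_i$ by the arc of the same length centered at $y=0$. This symmetrization preserves areas and inclusions, and does not increase the perimeter (see Morgan, Howe and Harman 2011). It strictly increases $\int_{\Omega_i}h$ unless $\Omega_i$ is unchanged up to a null set.

(b) Put $H=h-h(y_i)$. Define an odd function $\xi(y)$ by $\xi'=H/I_i^+$ for $|y|<y_i$ and $\xi'=H/I_i^-$ otherwise. It is periodic and $C^1$, with $|\xi|\le1$ and $\xi(y_i)=1$. The divergence theorem gives $L(\Omega)\ge\int_\Omega\xi'$, with equality for the band $\{|y|<y_i\}$. Hence

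$$\tau_iL(\Omega)-b_i\int_\Omega H\ \ge\ \int_\Omega(\tau_i\xi'-b_iH).$$

The last integrand is negative inside the band and positive outside. The band is therefore the only minimizer of the $i$-th term of (8) at area $m_i$. These bands are nested, so they minimize the sum.

(c) On a flat torus, discs are the only sets of least perimeter for an area below $\min(L_x,L_y)^2/\pi$ (Howards, Hutchings and Morgan 1999). Nested discs thus minimize all the terms of (8) at once. The quantities $\tau_i,b_i,m_i$ do not depend on $h$, so the last claim follows from compactness and lower semicontinuity of the perimeter. ∎

By Theorem 3(c), the hypothesis of (c) can be met with any $N$. There are therefore equilibrium vortices with any prescribed number of nested ring jets.

## 6 Conclusion

We have determined the small $R$ limit of the microcanonical equilibria for every bounded PV distribution. The concave problem (4) fixes the number of phases, their levels and areas, the relation between PV and stream function, and the line tension of each jet. The geometric problem (8) then places the jets.

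Several predictions of BD thereby become theorems for general distributions: the strong jets, the balance between length and topography, the centering on the topography extremum, and the amplification of the deep shear. The number of phases, on the other hand, depends on both the distribution and the energy, and has no universal bound.

The presence of more than two homogenized regions can result from mixing barriers (Venaille, Nadeau and Vallis 2014). Our results show that it can also occur at equilibrium. The relation between $q$ and $\psi$ remains monotonic, so these staircases differ from the non-monotonic ones of beta-plane turbulence discussed by Bouchet and Venaille (2016).

The limit has been taken at fixed distribution and energy, in a periodic domain, with a topography of order $R$. We do not claim uniformity near the extreme energies. The stronger topography proposed by BD for the Brown Barges is not covered, and we have not addressed whether the dynamics reaches equilibrium.

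## Appendix A. Smoothing a staircase at fixed areas

We show that any staircase $\phi_0$ is a limit of staircases with smooth disjoint jets, with convergence of $\mathcal J$. The area correction is a version of the usual volume-fixing argument (see Maggi 2012).

Let $f_n$ be mollifications of $\phi_0$. Put $\ell_n(t)=L(\{f_n>t\})$ and $\ell(t)=L(\{\phi_0>t\})$. Mollification does not increase the total variation, so the coarea formula gives $\int\ell_n\le\int\ell$. For $u_i<t<u_{i+1}$, the sets $\{f_n>t\}$ converge in measure to $\Omega_i$, so $\liminf\ell_n(t)\ge\ell(t)$. By dominated convergence $\int(\ell-\ell_n)_+\to0$, and therefore $\ell_n\to\ell$ in $L^1$.

Along a subsequence this convergence holds almost everywhere. By Sard's theorem, we can choose $t_i\in(u_i,u_{i+1})$ which is a point of convergence and a regular value of every $f_n$. The sets $\Omega_i^n=\{f_n>t_i\}$ are nested and have smooth disjoint boundaries. They converge to $\Omega_i$ in measure, and their perimeters converge to $L(\Omega_i)$.

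It remains to correct the areas. The linear map $X\mapsto\big(\int_{\Omega_i}\operatorname{div}X\big)_i$, defined on smooth vector fields, is onto $\mathbb R^{N-1}$. Otherwise some nontrivial combination $\sum_ic_i\mathbf 1_{\Omega_i}$ would have zero gradient and be constant, which is impossible because every $A_i$ is positive. Choose fields $X_j$ with $\int_{\Omega_i}\operatorname{div}X_j=\delta_{ij}$. For small $\mathbf a\in\mathbb R^{N-1}$, the map $T_{\mathbf a}=\mathrm{id}+\sum_ja_jX_j$ is a diffeomorphism of $D$.

The areas $|T_{\mathbf a}(\Omega_i^n)|=\int_{\Omega_i^n}\det\nabla T_{\mathbf a}$ are quadratic polynomials in $\mathbf a$. Their coefficients converge to those of

$$|T_{\mathbf a}(\Omega_i)|=m_i+a_i+O(|\mathbf a|^2).$$

The implicit function theorem gives $\mathbf a_n\to0$ such that $|T_{\mathbf a_n}(\Omega_i^n)|=m_i$ for all $i$. These sets are still nested, with smooth disjoint boundaries. Their perimeters and the integrals of $h$ over them have changed by $o(1)$, which proves the claim.

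## References

- Bouchet F. (2008), Physica D 237, 1976.
- Bouchet F. and Dumont T. (2003), *Emergence of Jupiter's vortices and jets from random initial conditions*, arXiv:cond-mat/0305206.
- Bouchet F. and Sommeria J. (2002), J. Fluid Mech. 464, 165.
- Bouchet F. and Venaille A. (2012), Phys. Rep. 515, 227.
- Bouchet F. and Venaille A. (2016), *Zonal flows as statistical equilibria*, arXiv:1602.06714.
- Csiszár I. (1975), Ann. Probab. 3, 146.
- Fix S. (1978), *Rate distortion functions for squared error distortion measures*, Proc. 16th Allerton Conference.
- Howards H., Hutchings M. and Morgan F. (1999), Amer. Math. Monthly 106, 430.
- Lindsay B. (1983), Ann. Statist. 11, 86.
- Lindsay B. and Roeder K. (1993), Canad. J. Statist. 21, 139.
- Maggi F. (2012), *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press.
- Miller J. (1990), Phys. Rev. Lett. 65, 2137.
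- Modica L. (1987), Arch. Rational Mech. Anal. 98, 123.
- Morgan F., Howe S. and Harman N. (2011), Rev. Mat. Iberoam. 27, 909.
- Nutz M. (2021), *Introduction to Entropic Optimal Transport*, lecture notes, Columbia University.
- Robert R. and Sommeria J. (1991), J. Fluid Mech. 229, 291.
- Rose K. (1994), IEEE Trans. Inform. Theory 40, 1939.
- Ryono K. and Ishioka K. (2026), arXiv:2606.31141 and arXiv:2606.27778.
- Sollich P. (2002), J. Phys.: Condens. Matter 14, R79.
- Sternberg P. (1988), Arch. Rational Mech. Anal. 101, 209.
- Turkington B., Majda A., Haven K. and DiBattista M. (2001), Proc. Natl. Acad. Sci. USA 98, 12346.
- Venaille A. and Bouchet F. (2011), J. Phys. Oceanogr. 41, 1860.
- Venaille A., Nadeau L.-P. and Vallis G. (2014), *Ribbon turbulence*, arXiv:1409.2817.
- Weichman P. (2006), Phys. Rev. E 73, 036313.
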